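\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\def\bg{\operatorname{beg}}
\def\ed{\operatorname{end}}
\def\gen{\operatorname{gen}}
\def\hdeg{\operatorname{hdeg}}
\def\reg{\operatorname{reg}}
\def\Tor{\operatorname{Tor}}
\def\Ext{\operatorname{Ext}}
\def\Hom{\operatorname{Hom}}
\def\coker{\operatorname{coker}}
\def\mm{{\mathfrak m}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}

\begin{document}

\title[Regularity of deficiency modules]{A short proof of the Hoa--Hyry bounds
for the regularity of deficiency modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hoa and Hyry bounded the regularity of the canonical and deficiency modules of
$R/I$ in terms of the regularity of $I$. We prove their theorem, with a smaller
bound and for all graded modules, by one induction on the cohomological index.
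We also shorten the proof of their bound by the homological degree, and sharpen
that bound.
\end{abstract}
\maketitle

\section*{Introduction}

Let $M$ be a finitely generated graded module over $R=k[x_1,\dots,x_n]$. Write
$d=\dim M$ and
$$K^i(M)=\Ext_R^{n-i}(M,R)(-n).$$
These are the canonical module ($i=d$) and the deficiency modules ($i<d$) of
$M$. They are dual to the local cohomology modules $H^i_\mm(M)$, so a bound on
$\reg K^i(M)$ tells us below which degree the Hilbert function of $H^i_\mm(M)$
is a polynomial.

The main theorem of Hoa and Hyry (\cite{HH}, Theorem 14; Theorem \ref{main}
below) bounds $\reg K^i(R/I)$ in terms of $n$, $i$ and $\reg I$. Its proof
combines a theorem of Brodmann, Matteotti and Minh on postulation numbers, Hoa's
estimates for the Hilbert functions of local cohomology, and Lagrange
interpolation. Brodmann, Jahangiri and Linh \cite{BJL} later obtained
recursively defined bounds for modules by a double induction on $i$ and $d$.

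The shortest treatment known to us is that of Chardin, Ha and Hoa (\cite{CHH},
Theorem 3.5). They truncate $M$ to get a linear resolution, dualize it, and apply
to the cokernels of the dual maps the general regularity bound of Chardin, Fall
and Nagel (\cite{CFN}, Theorem 3.5). That bound rests on a recursion of Caviglia
and Sbarra \cite{CS}, in which each hyperplane section costs a squaring. The
recursion is started in dimension one by means of Buchsbaum--Rim complexes, a
spectral sequence and an estimate for the multiplicity. For every $i\ge2$ the
resulting exponent in \cite{CHH} is $2^{d-2}$. The exponent in \cite{HH} is a
polynomial in $n$ for fixed $i$, so the bound of \cite{CHH} does not imply that
of \cite{HH} when $d$ is large compared with $i$.

In Section \ref{B} we derive the theorem of Hoa and Hyry, for all $i$, from the
following statement.

\medskip\noindent
{\bf Theorem \ref{general}.} {\it Let $r\ge\reg M$ be an integer and
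$\mu=\dim_kM_r$. Then
$$\reg K^1(M)\le\max\{\mu+1-r,\ 1-\bg(M)\},$$
and $\reg K^i(M)<(\mu+1)^{2^{i-1}}+i-r$ for $i\ge2$.}
\medskip

We take the truncation and the cokernels from \cite{CHH}, where a slightly
sharper bound for $K^1(M)$ can also be found. We take the squaring step from
\cite{CS} and \cite{CFN}, and include a short proof of it. What we add is the
observation that, for these particular cokernels, the recursion has a trivial
starting point which is reached after only $i$ steps. Indeed, $H^0_\mm$ of a
module with a linear resolution is a direct summand killed by $\mm$. If one
discards this summand before each hyperplane section, then $i$ sections turn the
cokernel belonging to $K^i$ into a vector space of dimension at most $\mu$. Thus
no general regularity bound is needed, nor any estimate of Betti numbers,
multiplicities or Hilbert polynomials.

Section \ref{A} lists the textbook facts on regularity that the proof uses.
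Section \ref{C}, which is independent of Section \ref{B}, treats the other bound
of \cite{HH}, in terms of the homological degree. Two examples are given in
Section \ref{D}.

\section{Preliminaries}\label{A}

The ring $R$ is standard graded and $\mm=(x_1,\dots,x_n)$. Extending $k$ changes
none of our invariants, so we take $k$ infinite. Modules are finitely generated
and graded, apart from local cohomology modules, and $\ell$ denotes length. We
write $\bg(M)$ and $\ed(M)$ for the infimum and the supremum of the degrees in
which $M$ is nonzero, and
$$\gen(M)=\ed(M/\mm M),\qquad \reg M=\max_j\{\ed(H^j_\mm(M))+j\}.$$
In particular $\reg 0=-\infty$. If a linear form $x$ kills $M$, then the local
cohomology and the regularity of $M$ are the same over $R$ and over $R/xR$.

A nonzero linear form $x$ is {\it filter regular} on $M$ if $0:_Mx$ has finite
length. A general linear form has this property, since it avoids the associated
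primes of $M$ other than $\mm$.

\begin{lem}[\cite{EG}; \cite{E}, Section 20.5]\label{basic}\
\begin{itemize}
\item[(i)] $\reg M=\max_j\{\ed(\Tor^R_j(M,k))-j\}$. In particular,
$\gen(M)\le\reg M$.
\item[(ii)] If $0\to A\to B\to C\to0$ is exact, then
$$\reg A\le\max\{\reg B,\ \reg C+1\},\qquad
\reg C\le\max\{\reg B,\ \reg A-1\}.$$
\item[(iii)] If $x$ is filter regular on $M$, then
$\reg M=\max\{\reg(M/xM),\ \ed(0:_Mx)\}$.
\end{itemize}
\end{lem}

For an exact sequence $0\to A\to B\to C\to D\to0$, two applications of (ii) give
\begin{equation}\label{four}
\reg A\le\max\{\reg B,\ \reg C+1,\ \reg D+2\}.
\end{equation}

We call a module $N$ {\it linear} if it vanishes in negative degrees and
$\reg N\le0$. By (i), this means that its minimal free resolution has the form
$F_p=R(-p)^{b_p}$. The zero module is allowed.

\section{Comparison with the regularity of the ring}\label{B}

Our goal is the following result.

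\begin{thm}[\cite{HH}, Theorem 14]\label{main}
Let $n\ge2$, let $I\subset R$ be a nonzero homogeneous ideal containing no linear
form, and put $S=R/I$ and $r=\reg I$. Then
$$\reg K^i(S)<\begin{cases}
4r^{n-1}-4r^{n-2}&\text{if } i=1,\\
(2r)^{n(n+1)\cdots(n+i-1)2^{i(i-1)/2}}&\text{if } i\ge2.
\end{cases}$$
\end{thm}

It is a numerical consequence of a bound for modules.

\begin{thm}\label{general}
Let $r\ge\reg M$ be an integer and $\mu=\dim_kM_r$. Then
$$\reg K^1(M)\le\max\{\mu+1-r,\ 1-\bg(M)\},$$
and $\reg K^i(M)<(\mu+1)^{2^{i-1}}+i-r$ for $i\ge2$.
\end{thm}

The proof needs two lemmas. For a module $C$ put
$$\rho(C)=\max\{\reg C,0\},\qquad h(C)=\ell(H^0_\mm(C)),\qquad
u(C)=1+\rho(C)+h(C).$$
The first lemma is a version of the Caviglia--Sbarra recursion (cf.\ \cite{CS}
and \cite{CFN}, Lemmas 3.1 and 3.2).

\begin{lem}\label{square}
Let $C=G/U$, where $G=R^b$ and $U$ is generated by elements of degree one. If $x$
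is filter regular on $C$, then
$$1+\rho(C)\le u(C/xC)\qquad\text{and}\qquad u(C)\le u(C/xC)^2.$$
\end{lem}

\begin{proof}
Put $D=C/xC$, $H=H^0_\mm(C)$ and $L=0:_Cx\subseteq H$. The kernel and the
cokernel of $x$ on $H$ have the same length. Moreover $H\cap xC=xH$, because $x$
is regular on $C/H$. Hence $H/xH$ embeds in $H^0_\mm(D)$, and
\begin{equation}\label{length}
\ell(L)=\ell(H/xH)\le h(D).
\end{equation}

In the exact sequence
$$0\to U\cap xG\to U\oplus xG\to U+xG\to0$$
the middle term is generated in degree one, and
$\Tor^R_1(U+xG,k)\cong\Tor^R_2(D,k)$ vanishes in degrees above $\rho(D)+2$. So
$U\cap xG=x(U:_Gx)$ is generated in degrees at most $\rho(D)+2$, and
$L=(U:_Gx)/U$ is generated in degrees at most $\rho(D)+1$. Therefore $L_t\ne0$
whenever $\rho(D)<t\le\ed(L)$, which gives $\ed(L)\le\rho(D)+\ell(L)$. By Lemma
\ref{basic}(iii) and (\ref{length}), $\rho(C)\le\rho(D)+h(D)$. This is the first
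inequality.

The module $H$ lives in degrees $0,\dots,\rho(C)$, so $x^{1+\rho(C)}H=0$. Each
$x^jH/x^{j+1}H$ is a homomorphic image of $H/xH$. Hence (\ref{length}) gives
$h(C)\le(1+\rho(C))\,h(D)$, and
\[
u(C)\le(1+\rho(C))(1+h(D))\le u(D)^2.\qedhere
\]
\end{proof}

Let $N$ be a linear module with minimal free resolution $F_\bullet$, and write
$(-)^*=\Hom_R(-,R)$. For $p\ge0$ set
$$C^p(N)=\coker(F_{p-1}^*\to F_p^*)(-p),$$
where $F_{-1}=0$. This is the cokernel of a map $R(-1)^{b_{p-1}}\to R^{b_p}$, so
Lemma \ref{square} applies to it. The construction commutes with direct sums.

\begin{lem}\label{key}
Let $N$ be a linear module with $\dim_kN_0\le\mu$. Then for $0\le i\le n$ the
module $C=C^{n-i}(N)$ satisfies
$$1+\rho(C)\le(\mu+1)^{2^{i-1}}\qquad\text{and}\qquad u(C)\le(\mu+1)^{2^i}.$$
\end{lem}

\begin{proof}
Since $N$ is linear, $H^0_\mm(N)$ is contained in $N_0$. If $V$ is a vector space
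complement to it in $N_0$, then $N'=V\oplus N_{\ge1}$ is a submodule of $N$. Thus
$$N\cong k^a\oplus N',\qquad C\cong C^{n-i}(k)^a\oplus C^{n-i}(N'),$$
where $a\le\mu$, $N'$ is linear and $H^0_\mm(N')=0$. We use induction on $i$, for
all $n\ge i$ at once.

Let $i=0$. The Koszul complex gives $C^n(k)=k$, and the Auslander--Buchsbaum
formula gives $C^n(N')=0$. So $C\cong k^a$, whence $\rho(C)=0$ and
$u(C)\le\mu+1$.

Let $i\ge1$. As the Koszul complex is self-dual, $C^{n-i}(k)$ has a linear
resolution of length $n-i<n$. Both $\rho$ and $h$ therefore vanish on it, and we
may assume that $N=N'$. A general linear form $x$ is then regular on $N$ and
filter regular on $C$. The complex $F_\bullet/xF_\bullet$ is the minimal free
resolution of $N/xN$ over $R/xR$, a polynomial ring in $n-1$ variables. Over this
ring $N/xN$ is linear, $(N/xN)_0=N_0$, and
$$C/xC\cong C^{(n-1)-(i-1)}(N/xN).$$
By induction $u(C/xC)\le(\mu+1)^{2^{i-1}}$. Now apply Lemma \ref{square}.
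\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
We may assume that $1\le i\le n$. Put $M'=M_{\ge r}$ and $Q=M/M'$. The module $Q$
has finite length and $\reg Q\le r-1$. So $N=M'(r)$ is linear by Lemma
\ref{basic}(ii), and $\dim_kN_0=\mu$. We first show that
\begin{equation}\label{trunc}
\reg K^i(M')<(\mu+1)^{2^{i-1}}+i-r.
\end{equation}
If $\mu=0$ then $M'=0$, so let $\mu\ge1$. With $p=n-i$ we have
$\Ext^p_R(N,R)(-p)=K^i(M')(i-r)$, and the dual of the resolution of $N$ yields an
exact sequence
$$0\to K^i(M')(i-r)\to C^p(N)\to R(1)^{b_{p+1}}\to C^{p+1}(N)(1)\to0.$$
By (\ref{four}), and by Lemma \ref{key} for $i$ and $i-1$,
$$\reg K^i(M')-i+r\le\max\{\rho(C^p(N)),\ 1+\rho(C^{p+1}(N))\}
<(\mu+1)^{2^{i-1}}.$$
This proves (\ref{trunc}).

Since $Q$ has finite length, $K^j(Q)=0$ for $j\ge1$ and $K^0(Q)\cong\Hom_k(Q,k)$.
The long exact sequence of $\Ext$ gives $K^i(M)\cong K^i(M')$ for $i\ge2$, which
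settles these cases. It also gives an exact sequence
$$0\to K^1(M)\to K^1(M')\to\Hom_k(Q,k).$$
The image of the last map has finite length and vanishes in degrees above
$-\bg(M)$. As $\reg K^1(M')\le\mu+1-r$ by (\ref{trunc}), the case $i=1$ follows
from Lemma \ref{basic}(ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The hypotheses give $r\ge2$, $I_r\ne0$ and $\reg S=r-1$. Apply Theorem
\ref{general} with $\mu=\dim_kS_r$. Since $1+r/j\le r$ for $j\ge2$,
$$\mu+1\le\dim_kR_r=\prod_{j=1}^{n-1}\Big(1+\frac rj\Big)\le(r+1)r^{n-2}.$$
Hence
$$\reg K^1(S)\le\mu+1\le(r+1)r^{n-2}<4(r-1)r^{n-2}.$$
For $i\ge2$ put $t=2^{i-1}\ge i$. As $\mu+1\le(2r)^{n-1}$, we get
$$\reg K^i(S)<(2r)^{(n-1)t}+t\le(2r)^{(n-1)t}\,2^t\le(2r)^{n2^{i-1}}.$$
This is at most the stated bound, because $i-1\le i(i-1)/2$.
\end{proof}

\section{Comparison with the homological degree}\label{C}

Vasconcelos' homological degree \cite{V} is given by $\hdeg M=\ell(M)$ if $M$ has
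finite length, and otherwise by
\begin{equation}\label{hdeg}
\hdeg M=\deg M+\sum_{j=0}^{d-1}\binom{d-1}{j}\hdeg K^j(M).
\end{equation}
It is unchanged by a shift of the grading. Theorem 9 of \cite{HH} is the next
statement with $d(\hdeg M-\deg M)$ in place of $\hdeg M-\deg M$.

\begin{thm}\label{second}
If $M\ne0$, then for $0\le i\le d$
$$\reg K^i(M)\le\hdeg M-\deg M-\bg(M)+i.$$
\end{thm}

Like \cite{HH}, we use the following published inequality.

\begin{lem}[\cite{DGV}, Theorem 2.4; \cite{N}, Theorem 3.1]\label{nagel}
Every nonzero module $E$ satisfies $\reg E\le\gen(E)+\hdeg E-1$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{second}]
After a shift, $\bg(M)=0$. Let $F_\bullet$ be the minimal free resolution of $M$
and put $P_i=F_{n-i}^*(-n)$. The complex $P_\bullet$ has homology modules
$K^i(M)$. Since $\bg(F_{n-i})\ge n-i$, we have $\reg P_i\le i$. Let
$Z_i\subseteq P_i$ be the module of cycles, and let $s_i=\sum_{j<i}\hdeg K^j(M)$.
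We claim that for all $i\ge0$
$$\reg Z_i\le i+s_i\qquad\text{and}\qquad\reg K^i(M)\le i+s_{i+1}-1.$$
The first inequality implies the second by Lemma \ref{nagel}, because
$\gen(K^i(M))\le\reg Z_i$. The first holds for $Z_0=P_0$. Finally, the two
inequalities for $i$ imply the first for $i+1$, by (\ref{four}) applied to
$$0\to Z_{i+1}\to P_{i+1}\to Z_i\to K^i(M)\to0.$$
This proves the claim. As $s_d\le\hdeg M-\deg M$ by (\ref{hdeg}), the theorem
follows for $i<d$.

Since $K^j(M)=0$ for $j>d$, the module of boundaries $B_d\subseteq Z_d$ has the
free resolution $\cdots\to P_{d+2}\to P_{d+1}$. So $\reg B_d\le d+1$, and Lemma
\ref{basic}(ii) gives
\[
\reg K^d(M)\le\max\{\reg Z_d,\ \reg B_d-1\}\le d+s_d.\qedhere
\]
\end{proof}

\section{Examples}\label{D}

The following examples concern the size of the bounds in Theorem \ref{general}.

\begin{exmp}
Let $n=2$ and $M=\mm^t(t)$ with $t\ge1$. We may take $r=0$, and then $\mu=t+1$.
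The module $K^1(M)\cong\Hom_k(R/\mm^t,k)(-t)$ has regularity $\mu-1$, while the
bound is $\mu+1$.
\end{exmp}

\begin{exmp}
Let $J\ne0$ be an ideal minimally generated by $m$ forms of degree $\delta\ge1$,
and let $M$ be the cokernel of the injection $R(-\delta)\to R^m$ that they
define. Then $\reg M=\delta-1$ and $K^{n-1}(M)\cong(R/J)(\delta-n)$. For fixed
$\delta$, the number $\mu=\dim_kM_{\delta-1}$ is bounded by a polynomial in $n$.
On the other hand, truncations of the Mayr--Meyer ideals (see \cite{BS}) give
ideals $J$, with $\delta$ fixed, whose regularity is doubly exponential in $n$.
So a bound for all modules in terms of $\mu$, $r$ and $i$ cannot avoid doubly
exponential growth.
\end{exmp}

\end{document}
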